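# Forecast dominance beyond binary outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** One probabilistic forecast dominates another if its expected loss is no larger under every proper scoring rule. For binary outcomes dominance can be read from a Murphy diagram, and for calibrated forecasts it is Blackwell's order. Its characterization for miscalibrated forecasts of general outcomes has remained open. We give a necessary and sufficient condition on any Polish outcome space, with no assumptions on the forecasts. It covers all bounded proper scores that are continuous in the outcome, and hence all bounded proper scores when the outcome is discrete. The condition moves one forecast toward its recalibration, moves the other away from its own, and asks for a martingale coupling. Equivalently, the Murphy diagrams of all continuous functions of a compact outcome must be projections of one positive measure. We also determine how hard dominance is to test. For smooth scores the minimax separation rate is $n^{-1/\max(2,K-1)}$ with $K$ classes, up to logarithms, and is of exact order $1/\log n$ for distributional forecasts of a bounded real outcome. Without smoothness, no test has nontrivial worst-case power once $K\ge3$.

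## 1 Introduction

For probability forecasts of a binary event, Schervish (1989) showed that a proper scoring rule is a mixture of the losses in simple cost-loss decision problems. One forecast therefore does at least as well as another under all such rules exactly when it does so at every cost-loss ratio. Any user who takes a forecast at face value and acts optimally incurs a loss which is a proper score, so this comparison decides whether one forecast can replace another without harming anybody. Neither forecast needs to be calibrated.

Ehm et al. (2016) extended the mixture representation to means, quantiles and expectiles, and named the resulting curves *Murphy diagrams*. Krüger and Ziegel (2021) used it to characterize dominance between miscalibrated forecasts of a scalar mean, and Ehm and Krüger (2018) developed tests. These results rest on the fact that convex functions of one variable are mixtures of hinge functions. In two or more variables the extremal convex functions are dense (Johansen, 1974; Bronshtein, 1978), and with four or more classes no finitely parametrized family generates the proper scores (Kleinberg et al., 2023).

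A second line of work allows general outcomes but restricts the forecasts. When both are calibrated, dominance is the convex order between their laws (Blackwell, 1953; DeGroot and Fienberg, 1983; Bröcker, 2009). When there are finitely many outcomes and finitely many possible forecasts, propriety is a finite system of linear inequalities and linear programming applies; see Morris and Shin (1997) and Kleinberg et al. (2023). A fitted classifier or predictive distribution typically meets neither restriction. In their study of harmless model updates, Benyamine et al. (2026, §4.1) report that the direct comparison of expected scores "is to our knowledge an open question beyond binary outcomes." They work with a sufficient condition that requires the new forecast to be calibrated.

We answer this question for arbitrary forecasts on a Polish outcome space, under a regularity condition on the score alone. Dominance turns out to be the ordinary convex order between two explicit laws, formed by partially recalibrating the forecasts in opposite directions. From this we derive a single certificate of dominance which plays the role of the Murphy diagram. We then measure departures from dominance by the largest harm suffered under a smooth score, give a finite-sample confidence interval for it, and prove lower bounds that match its rate up to logarithmic factors. A three-class example shows that inspecting every Murphy diagram and also comparing the recalibrated forecasts can fail to reveal harm.

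## 2 Notation and review

### 2.1 Notation for probabilistic forecasts

Let $\mathcal Y$ be a Polish space and let $\mathcal P$ be its Borel probability measures with the weak topology. For a finite signed measure $\mu$ write $\mu f=\int f\,d\mu$, componentwise if $f$ is vector-valued. Two forecasts and an outcome form a random element $(F,G,Y)$ of $\mathcal P\times\mathcal P\times\mathcal Y$, whose law is unrestricted. We write $\mathcal L(\cdot)$ for a law.

The *recalibrated* forecasts are the regular conditional distributions
$$\bar F=\mathcal L(Y\mid F),\qquad \bar G=\mathcal L(Y\mid G).$$
The forecast $F$ is *calibrated* if $\bar F=F$ almost surely.

### 2.2 Proper scores and Murphy diagrams

A score is a Borel function $S:\mathcal P\times\mathcal Y\to\mathbb R$, with smaller values preferred. Put $S(q,\mu)=\int S(q,y)\,\mu(dy)$. The score is *proper* if $S(p,p)\le S(q,p)$ for all $p,q\in\mathcal P$, and strictly proper if equality forces $q=p$.

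**Assumption 1 (Regularity).** The score $S$ is bounded, and $y\mapsto S(q,y)$ is continuous for every $q$.

No continuity in the forecast is required, so decision problems with arbitrary tie-breaking are included. For discrete outcomes the assumption is just boundedness. Define
$$\Delta(S)=E\,S(G,Y)-E\,S(F,Y).$$
We say that $F$ *dominates* $G$ if $\Delta(S)\ge0$ for every proper score satisfying Assumption 1.

For a bounded Borel function $f:\mathcal Y\to\mathbb R^m$ and $\psi\in C^2(\mathbb R^m)$, let
$$S_{\psi,f}(q,y)=-\psi(qf)-\nabla\psi(qf)^\top\{f(y)-qf\}.\tag{1}$$
This score is proper when $\psi$ is convex (Savage, 1971). For scalar $f$, the difference between the Murphy diagrams of the two implied forecasts of $f(Y)$ is
$$d_f(\theta)=E\big[\{f(Y)-\theta\}\{1(Ff>\theta)-1(Gf>\theta)\}\big].$$
It vanishes outside $[\inf f,\sup f]$. The derivative of $x\mapsto\psi(x)+\psi'(x)(t-x)$ is $\psi''(x)(t-x)$, so Fubini's theorem gives the familiar identity
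$$\Delta(S_{\psi,f})=\int\psi''(\theta)\,d_f(\theta)\,d\theta.\tag{2}$$
For binary outcomes, nonnegativity of $d_f$ with $f(y)=y$ characterizes dominance. With three outcomes, nonnegativity for every $f$ is no longer enough; see Section 6.

## 3 Partial recalibration

Comparing $\bar F$ with $\bar G$ would ignore the cost of miscalibration. Instead we move $F$ a fraction $\varepsilon$ of the way toward $\bar F$, and move $G$ the same fraction away from $\bar G$. For $0<\varepsilon\le1$ define
$$
\begin{aligned}
\nu_\varepsilon^-&=\tfrac{1-\varepsilon}{2}\,\mathcal L(F)+\tfrac{1+\varepsilon}{2}\,\mathcal L(G),\\
\nu_\varepsilon^+&=\tfrac12\,\mathcal L\{F+\varepsilon(\bar F-F)\}+\tfrac12\,\mathcal L\{G-\varepsilon(\bar G-G)\}.
\end{aligned}\tag{3}
$$
Both are probability laws on signed measures of total mass one and total variation at most three. A *martingale coupling* of them is a pair $V\sim\nu_\varepsilon^-$, $W\sim\nu_\varepsilon^+$ such that $E\{W(A)\mid V\}=V(A)$ for every Borel set $A\subseteq\mathcal Y$.

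**Theorem 1.** *For any Polish space $\mathcal Y$ and any law of $(F,G,Y)$, the following are equivalent.*

1. *$F$ dominates $G$.*
2. *For every $\varepsilon\in(0,1]$, the laws $\nu_\varepsilon^-$ and $\nu_\varepsilon^+$ have a martingale coupling.*
3. *They have a martingale coupling along some sequence $\varepsilon\downarrow0$.*

If both forecasts are calibrated then $\nu_\varepsilon^+-\nu_\varepsilon^-=\varepsilon\{\mathcal L(F)-\mathcal L(G)\}/2$, and every $\varepsilon$ returns Blackwell's criterion. In general the expected value of (1) involves the gradient of $\psi$, which is why the convex order does not apply directly. Partial recalibration replaces the gradient terms by difference quotients. Taking the two steps in opposite directions gives both errors the same sign, so that the coupling exists exactly at every $\varepsilon$.

Condition 2 refers only to the Borel sets of $\mathcal Y$. This extends the conclusion to many scores outside Assumption 1.

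**Corollary 1.** *Dominance is the same relation for all Polish topologies on $\mathcal Y$ having the same Borel sets. If $F$ dominates $G$, then $\Delta(S)\ge0$ for a proper score $S$ in each of the following cases.*

*(a) $S$ is bounded and arises from a decision problem with countably many actions and Borel losses.*

*(b) $S$ is bounded, and $F,G,\bar F,\bar G$ almost surely have densities with respect to a fixed $\sigma$-finite measure.*

*(c) Each $S(q,\cdot)$ is bounded and continuous, and $E\sup_y|S(F,y)|+E\sup_y|S(G,y)|<\infty$.*

Appendix A treats the logarithmic score and the continuous ranked probability score (CRPS). It also shows that regularity in the outcome cannot be dropped altogether.

## 4 Further insight into dominance

The couplings of Theorem 1 can be condensed into one object. We state the result for compact $\mathcal Y$. By Corollary 1 this loses no generality, since every Polish space is Borel isomorphic to a compact metric space.

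**Theorem 2.** *Let $\mathcal Y$ be compact. Then $F$ dominates $G$ if and only if some probability space carries a random $P\in\mathcal P$ and a linear map $U:C(\mathcal Y)\to L^2$ such that*
$$\int_B d_f(\theta)\,d\theta=E\{U(f)^2\,1(Pf\in B)\}\tag{4}$$
*for all $f\in C(\mathcal Y)$ and all Borel $B\subseteq\mathbb R$. In that case, for all continuous $f:\mathcal Y\to\mathbb R^m$ and $\psi\in C^2(\mathbb R^m)$,*
$$\Delta(S_{\psi,f})=E\{U(f)^\top\nabla^2\psi(Pf)\,U(f)\}.\tag{5}$$

Thus the Murphy diagrams must be nonnegative, and they must also be projections of a common positive object. With $K$ classes, $U$ is a random vector in $\mathbb R^K$ and the certificate is the positive semidefinite matrix-valued measure $M(dp)=E(UU^\top;P\in dp)$. For $K=2$ it reduces to the single curve in Schervish's criterion.

Equation (5) is the multivariate counterpart of (2). It decomposes the pair of forecasts, so it needs no generating family of scores. In finite dimensions, related representations of the duals of convex functions and monotone maps are due to Lions (1998) and Cavalletti and Westdickenberg (2015). Our proof constructs $(P,U)$ from the couplings and does not depend on the dimension.

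## 5 Dominance and harm under random sampling

Suppose that we observe $n$ independent copies of $(F,G,Y)$. To measure the size of a violation we must fix a scale for the scores.

**Assumption 2 (Reference Score).** The space $\mathcal Y$ is compact and has at least two points. The map $h$ from $\mathcal Y$ into a separable Hilbert space $\mathcal H$ is continuous, its range has diameter at most one, and $p\mapsto ph$ is injective on $\mathcal P$.

For $K$ classes we take $h(y)=e_y/\sqrt2$, so that $\|qh-h(y)\|^2$ is half the Brier score. For $\mathcal Y=[0,1]$ we take $h(y)=1_{[y,1]}\in L^2[0,1]$, which gives the CRPS.

Let $\Phi$ be the class of differentiable convex functions on $\mathcal H$ with 1-Lipschitz gradient. For $\varphi\in\Phi$ define the proper score
$$S_\varphi(q,y)=\varphi\{h(y)\}-\varphi(qh)-\langle\nabla\varphi(qh),h(y)-qh\rangle\in[0,\tfrac12].$$
The *harm* of replacing $G$ by $F$ is
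$$H=\sup_{\varphi\in\Phi}\{-\Delta(S_\varphi)\}\ge0.$$
For binary outcomes, $H$ is the area of the negative part of the Murphy difference curve.

Let $\hat H$ be the harm computed from the empirical distribution. It is the value of a finite convex program given in Appendix D. Let $N(t)$ be the smallest size of a $t$-net of $\mathcal X=\{ph:p\in\mathcal P\}$ with centers in $\mathcal X$, and put
$$r_n=\inf_{J\ge0}\Big\{2^{-J}+n^{-1/2}\sum_{j=1}^J2^{-j}N(2^{-j})^{1/2}\Big\}.$$
Since $\mathcal X$ is compact, $r_n\to0$.

**Theorem 3.** *Under Assumption 2, $H=0$ if and only if $F$ dominates $G$. For every law of $(F,G,Y)$, every $n$ and every $\alpha\in(0,1)$,*
$$\Pr\Big\{|\hat H-H|>7r_n+\sqrt{\log(1/\alpha)/(2n)}\Big\}\le\alpha.$$

This yields a test of dominance which is valid in finite samples and consistent against every alternative. It does not require estimating $\bar F$ or $\bar G$.

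Let $\rho_n$ be the infimum of those $\rho>0$ for which some test rejects with probability at most $1/4$ whenever $F$ dominates $G$, and with probability at least $3/4$ whenever $H\ge\rho$.

**Theorem 4.** *With the reference scores above, the following bounds hold for all sufficiently large $n$, with positive constants $c,C$ depending only on the outcome space:*
$$
\begin{array}{ll}
K=2: & c\,n^{-1/2}\le\rho_n\le C\,n^{-1/2},\\[2pt]
K=3: & c\,n^{-1/2}\le\rho_n\le C\,n^{-1/2}\log n,\\[2pt]
K\ge4: & c\,n^{-1/(K-1)}(\log n)^{-2}\le\rho_n\le C\,n^{-1/(K-1)},\\[2pt]
\mathcal Y=[0,1]: & c/\log n\le\rho_n\le C/\log n.
\end{array}
$$
*The test based on $\hat H$ attains each upper bound.*

For a real outcome, separating no harm from harm $\rho$ therefore takes $\exp\{\Theta(1/\rho)\}$ observations in the worst case.

One might prefer to normalize scores by their range. For binary outcomes this still permits the rate $n^{-1/2}$, because a proper score is monotone in the forecast probability for each outcome. A third class changes the answer.

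**Theorem 5.** *Let there be $K\ge3$ classes. Fix $n$ and a test which rejects with probability at most $\alpha$ whenever $F$ dominates $G$. For every $\delta>0$ there is a law under which the test rejects with probability at most $\alpha+\delta$, although $\Delta(S)\le-1/30$ for some proper score $S$ with values in $[0,1]$.*

## 6 Illustrating the limits of existing criteria

Let $Y$ be uniform on three classes. Forecast $F$ gives probability $0.8$ to a favorite and $0.1$ to each other class. Forecast $G$ gives probability $0.2$ to an outsider and $0.4$ to each other class. Given $Y$, the favorite equals $Y$ with probability $w\in[0.8,1]$, and the outsider equals $Y$ with probability $v\in[0,0.2]$. Otherwise each is uniform on the remaining two classes.

**Proposition 1.** *In this model $d_f\ge0$ for every $f$. The recalibrated forecast $\bar F$ dominates $\bar G$ if and only if $v\ge(1-w)/2$. The forecast $F$ dominates $G$ if and only if $v\ge0.3-w/4$.*

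**Table 1.** The smallest $v$ for which each criterion ranks $F$ at least as high as $G$.

| | All Murphy diagrams | Order of $\bar F$ and $\bar G$ | Dominance |
|---|---|---|---|
| $w=0.8$ | 0 | 0.100 | 0.100 |
| $w=0.9$ | 0 | 0.050 | 0.075 |
| $w=1.0$ | 0 | 0 | 0.050 |

When $w=1$ the favorite always occurs, so $\bar F$ is a perfect forecast, and every Murphy diagram favors $F$. Nonetheless, some user is harmed whenever $v<0.05$. For $v\ge0.05$ nobody is harmed, although $F$ is miscalibrated and so fails any sufficient condition that demands calibration.

## 7 Discussion

Partial recalibration reduces the comparison of arbitrary forecasts to the convex order, and the resulting certificate extends the Murphy diagram to general outcomes. Verifying dominance from data is much harder than in the binary case. Theorems 4 and 5 show that this difficulty belongs to the problem itself, which supports certifying updates for restricted classes of users as in Benyamine et al. (2026). We have not determined the logarithmic factors for $K\ge3$, and our sampling results assume independent observations. Theorems 1 and 2 concern only the law of $(F,G,Y)$ and apply equally to stationary time series.

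## References

Benyamine, A., Berta, E., Durmus, A., Bach, F. and Jordan, M. I. (2026). The do-no-harm contract: towards modular updating in machine learning pipelines. arXiv:2612.42330.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Ann. Math. Statist.* 24, 265–272.

Bröcker, J. (2009). Reliability, sufficiency, and the decomposition of proper scores. *Q. J. R. Meteorol. Soc.* 135, 1512–1519.

Bronshtein, E. M. (1978). Extremal convex functions. *Siberian Math. J.* 19, 6–12.

Cartier, P., Fell, J. M. G. and Meyer, P.-A. (1964). Comparaison des mesures portées par un ensemble convexe compact. *Bull. Soc. Math. France* 92, 435–445.

Cavalletti, F. and Westdickenberg, M. (2015). The polar cone of the set of monotone maps. *Proc. Amer. Math. Soc.* 143, 781–787.

DeGroot, M. H. and Fienberg, S. E. (1983). The comparison and evaluation of forecasters. *The Statistician* 32, 12–22.

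Dudley, R. M. (1969). The speed of mean Glivenko–Cantelli convergence. *Ann. Math. Statist.* 40, 40–50.

Ehm, W., Gneiting, T., Jordan, A. and Krüger, F. (2016). Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. *J. R. Stat. Soc. B* 78, 505–562.

Ehm, W. and Krüger, F. (2018). Forecast dominance testing via sign randomization. *Electron. J. Stat.* 12, 3758–3793.

Johansen, S. (1974). The extremal convex functions. *Math. Scand.* 34, 61–68.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

Kleinberg, R., Paes Leme, R., Schneider, J. and Teng, Y. (2023). U-calibration: forecasting for an unknown agent. *Conference on Learning Theory*. arXiv:2307.00168.

Krüger, F. and Ziegel, J. F. (2021). Generic conditions for forecast dominance. *J. Bus. Econ. Statist.* 39, 972–983.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113, 221–253.

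Lions, P.-L. (1998). Identification du cône dual des fonctions convexes et applications. *C. R. Acad. Sci. Paris Sér. I* 326, 1385–1390.

Morris, S. and Shin, H. S. (1997). The rationality and efficacy of decisions under uncertainty and the value of an experiment. *Econ. Theory* 9, 309–324.

Niles-Weed, J. and Rigollet, P. (2022). Estimation of Wasserstein distances in the spiked transport model. *Bernoulli* 28, 2663–2688.

Savage, L. J. (1971). Elicitation of personal probabilities and expectations. *J. Amer. Statist. Assoc.* 66, 783–801.

Schervish, M. J. (1989). A general method for comparing probability assessors. *Ann. Statist.* 17, 1856–1879.

Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* 36, 423–439.

Taylor, A. B., Hendrickx, J. M. and Glineur, F. (2017). Smooth strongly convex interpolation and exact worst-case performance of first-order methods. *Math. Program.* 161, 307–345.

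Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

# Appendix

## A Regularity Conditions

Dominance passes to mixtures and limits of scores. On $\mathbb R$ the CRPS is the integral over $t$ of $[q(-\infty,t]-1(y\le t)]^2$. Each integrand satisfies Assumption 1 for a Polish topology in which $(-\infty,t]$ is both open and closed. By Corollary 1 and Tonelli's theorem, dominance orders the expected CRPS.

With finitely many classes, $-\log(q_y+\eta)-\eta\sum_j\log(q_j+\eta)$ is bounded and proper for $\eta>0$. As $\eta\downarrow0$ the first term increases to the logarithmic score and the second vanishes uniformly. Dominance therefore orders expected logarithmic scores, which may be infinite.

**Proposition A.1.** *There are forecasts on $\{0,1\}^{\mathbb N}$ such that $F$ dominates $G$, while $\Delta(S)=-1$ for a bounded Borel proper score $S$.*

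*Proof.* Let $Q_k(y)$ be the uniform law on sequences sharing the first $k$ digits of $y$, and put $p_y=\sum_{k\ge0}2^{-k-1}Q_k(y)$. Let $Y,Y'$ be independent and uniform, and set $F=p_Y$ and $G=p_{Y'}$.

For a proper $S$ satisfying Assumption 1, let $a_k=E\,S\{F,Q_k(Y)\}$. Then $a_0=E\,S(G,Y)$ and $a_k\to E\,S(F,Y)$. Draw $Y^{(k)}$ from $Q_k(Y)$. We have $E\,S\{p_{Y^{(k)}},Q_j(Y)\}=a_{\min(j,k)}$, so the inequality $E\,S(p_{Y^{(k)}},p_Y)\ge E\,S(p_Y,p_Y)$ reads
$$\sum_{j>k}2^{-j-1}(a_k-a_j)\ge0.$$
Every $k$ thus has a later $j$ with $a_j\le a_k$. It follows that $\lim a_k\le a_0$, and $F$ dominates $G$.

Each $p_y$ is atomless. It also determines $y$, by choosing the heavier cylinder at each digit. Hence $S(q,y)=1(q=p_y)$ has $S(p,p)=0$ for all $p$ and is proper. For this score $\Delta(S)=-1$. ∎

## B Helpful Technical Results

**Lemma A.1.** *For bounded Borel $f:\mathcal Y\to\mathbb R^m$ and $\psi\in C^2(\mathbb R^m)$,*
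$$2\int\psi(\mu f)\,(\nu_\varepsilon^+-\nu_\varepsilon^-)(d\mu)=\varepsilon\Delta(S_{\psi,f})+R_\varepsilon,$$
*where $R_\varepsilon=O(\varepsilon^2)$. If $\psi$ is convex then $R_\varepsilon\ge0$.*

*Proof.* By (3), the left side equals
$$E[\psi\{Ff+\varepsilon(\bar F-F)f\}-(1-\varepsilon)\psi(Ff)]+E[\psi\{Gf-\varepsilon(\bar G-G)f\}-(1+\varepsilon)\psi(Gf)].$$
Expand to first order at $Ff$ and at $Gf$. The result is $-\varepsilon E\,S_{\psi,f}(F,\bar F)+\varepsilon E\,S_{\psi,f}(G,\bar G)=\varepsilon\Delta(S_{\psi,f})$, plus two Taylor remainders. These are uniformly $O(\varepsilon^2)$ because $f$ is bounded, and both are nonnegative for convex $\psi$. ∎

**Lemma A.2.** *Suppose that $\Delta(S_{\psi,f})\ge0$ for all bounded continuous $f$ and all convex $\psi\in C^2$ with bounded Hessian. Then $\Delta(S)\ge0$ for every proper score as in Corollary 1(c). In particular, $F$ dominates $G$.*

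*Proof.* Choose continuous functions $g_j$, bounded by one, which separate probability measures. The score $\sum_j2^{-j}\{qg_j-g_j(y)\}^2$ is strictly proper and satisfies Assumption 1. By adding an arbitrarily small multiple of it, we may assume that $S$ is strictly proper.

*Step 1: a compact set of forecasts.* Put $\lambda=\mathcal L(F)+\mathcal L(G)$ and $e(q)=\sup_y|S(q,y)|$. Fix $\delta>0$ and choose $M\ge1$ with $\int_{e>M}e\,d\lambda<\delta$.

The finite measure $E(F+G)+\mathcal L(Y)$ is carried by a countable union of compact sets $K_j\subseteq\mathcal Y$. Almost surely $F,G,\bar F,\bar G$ are then carried by $\bigcup_jK_j$. The map $q\mapsto(S(q,\cdot)|_{K_j})_j$ into the separable metrizable space $\prod_jC(K_j)$ is Borel, since evaluations generate the Borel sets of $C(K_j)$.

By Lusin's theorem this map is continuous on a compact set $C\subseteq\{e\le M\}$ with $M\lambda(\{e\le M\}\setminus C)<\delta$. Bounded convergence shows that, almost surely,
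$$q\mapsto S(q,p)\text{ is continuous on }C\text{ for each }p\in\{F,G,\bar F,\bar G\}.\tag{6}$$

*Step 2: smooth approximations.* Let $q_1,q_2,\ldots$ be dense in $C$. Take $f_i=S(q_i,\cdot)$ for $i\le m$ and $\psi(x)=m^{-1}\log\sum_{i\le m}e^{-mx_i}$. Let $\omega_i(p)$ be probability weights proportional to $\exp\{-mS(q_i,p)\}$. Direct calculation shows that the score (1) is
$$S_m(p,y)=\sum_{i\le m}\omega_i(p)S(q_i,y)+m^{-1}\sum_{i\le m}\omega_i(p)\log\omega_i(p),$$
and that
$$\sum_{i\le m}\omega_i(p)S(q_i,p)\le\min_{i\le m}S(q_i,p)+m^{-1}\log m.\tag{7}$$
In particular $|S_m|\le M+1$. By hypothesis $\Delta(S_m)\ge0$.

*Step 3: passage to the limit.* On the event $F\in C$, the right side of (7) at $p=F$ tends to $S(F,F)$, by (6). The continuous function $S(\cdot,F)$ on the compact set $C$ has its unique minimum at $F$. Hence $\sum_i\omega_i(F)\delta_{q_i}$ converges weakly to $\delta_F$, and (6) gives $S_m(F,\bar F)\to S(F,\bar F)$. The same holds for $G$.

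Outside $C$ we have $|S|+|S_m|\le3\max(e,M)$, whose $\lambda$-integral there is at most $6\delta$. Thus $\Delta(S)\ge\limsup_m\Delta(S_m)-6\delta\ge-6\delta$. Let $\delta\downarrow0$. ∎

Our lower bounds use one family of laws. Fix $a_1,\ldots,a_m\in\mathcal P$, signed measures $\zeta_j$ of total mass zero, $s>0$ and $\theta\in\mathbb R^m$, such that $a_j\pm s\zeta_j$ and $a_j\pm\theta_j\zeta_j$ belong to $\mathcal P$. Draw $J$ uniformly from $\{1,\ldots,m\}$ and an independent uniform sign $\sigma$. Let $\mathbb Q_\theta$ be the law of
$$F=a_J+\sigma s\zeta_J,\qquad G=a_J-\sigma s\zeta_J,\qquad Y\mid J,\sigma\ \sim\ a_J+\sigma\theta_J\zeta_J.$$

**Lemma A.3.** *(a) Under $\mathbb Q_\theta$,*
$$\Delta(S)=m^{-1}\sum_j\theta_jD_j(S),\qquad D_j(S)=S(a_j-s\zeta_j,\zeta_j)-S(a_j+s\zeta_j,\zeta_j).$$
*If all $\theta_j\ge0$ then $F$ dominates $G$.*

*(b) Draw the $\theta_j$ independently from either of two laws whose first $L$ moments agree. The two resulting mixtures of $\mathbb Q_\theta^{\otimes n}$ have total variation distance at most $n(n/m)^L/(L+1)!$.*

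*Proof.* Averaging over $\sigma$ cancels the terms free of $\theta_j$ and gives the formula. With $p_\pm=a_j\pm s\zeta_j$, propriety gives
$$2sD_j(S)=\{S(p_-,p_+)-S(p_+,p_+)\}+\{S(p_+,p_-)-S(p_-,p_-)\}\ge0.$$

For (b), condition on all $(J_i,\sigma_i)$. The law of the outcomes is a polynomial in $\theta$, whose degree in $\theta_j$ is at most the number of $i$ with $J_i=j$. The two mixtures therefore agree unless some index appears more than $L$ times. That event has probability at most $m\binom{n}{L+1}m^{-L-1}$. ∎

**Lemma A.4.** *For each integer $L\ge1$ there are random variables $X_0\in[0,L^2]$ and $X_1\in[-L^2,L^2]$ whose first $L+1$ moments agree, such that*
$$E(X_1^--X_1)\ge1/200,\qquad EX_1^2\le L/100,$$
*where $x^-=\max(-x,0)$.*

*Proof.* Put $\eta=1/20$ and $\Lambda(x)=x(x^2-\eta^2)\prod_{j=1}^L(x-j^2)$. Give each of the $L+3$ roots $x$ the weight $c_x=-\Lambda'(0)/\Lambda'(x)$. The divided difference formula shows that $\sum_xc_xx^r=0$ for $0\le r\le L+1$. We have $c_0=-1$ and
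$$c_{\pm\eta}=\frac12\prod_{j=1}^L\Big(1\mp\frac{\eta}{j^2}\Big)^{-1},\qquad |c_{j^2}|=\frac{2\eta^2}{j^4-\eta^2}\cdot\frac{(L!)^2}{(L-j)!\,(L+j)!}\le\frac{2.01\,\eta^2}{j^4}.$$
Thus $c_\eta>0$ and $c_{-\eta}\ge\frac12e^{-\eta\pi^2/6}>0.4$.

The positive and negative parts of $c$ have a common mass $Z\in[1,2]$. Let $X_1$ and $X_0$ have these parts, divided by $Z$, as their respective laws. Then $EX_1=EX_0\le4\eta^2/Z=0.01/Z$, while $EX_1^-\ge0.4\eta/Z=0.02/Z$. Finally $EX_1^2=EX_0^2\le2.01\eta^2L\le L/100$. ∎

## C Main Proofs

### Proof of Theorem 1

We use the following theorem of Cartier et al. (1964) and Strassen (1965). Let $\nu^-,\nu^+$ be Borel probability measures on a compact convex metrizable subset of a locally convex space. If $\int\Psi\,d\nu^-\le\int\Psi\,d\nu^+$ for every continuous convex $\Psi$, then some Markov kernel carries $\nu^-$ to $\nu^+$ and has barycenter $\mu$ at $\nu^-$-almost every $\mu$.

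Assume condition 1. Embed $\mathcal Y$ homeomorphically as a Borel subset of a compact metric space $\hat{\mathcal Y}$. Let $\mathcal M$ be the signed measures on $\hat{\mathcal Y}$ with mass one and total variation at most three. It is convex, and compact and metrizable in the weak-* topology.

Every continuous convex function on $\mathcal M$ is a uniform limit of finite maxima of functions $\mu\mapsto\mu f_i$ with $f_i\in C(\hat{\mathcal Y})$. Smoothing the maximum, it is a uniform limit of functions $\psi(\mu f)$ with $\psi$ convex and $C^2$. For these, $S_{\psi,f}$ is proper and satisfies Assumption 1, so Lemma A.1 gives $\int\psi(\mu f)\,d(\nu_\varepsilon^+-\nu_\varepsilon^-)\ge0$.

The quoted theorem supplies $(V,W)$ with $E(Wf\mid V)=Vf$ for all $f\in C(\hat{\mathcal Y})$. The monotone class theorem extends this to bounded Borel $f$, proving condition 2. Condition 2 plainly implies condition 3.

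Assume condition 3. For bounded Borel $f$ and convex $\psi\in C^2$, Jensen's inequality and Lemma A.1 give $\varepsilon\Delta(S_{\psi,f})+O(\varepsilon^2)\ge0$ along the sequence. Hence
$$\Delta(S_{\psi,f})\ge0\quad\text{for all bounded Borel }f\text{ and convex }\psi\in C^2.\tag{8}$$
Lemma A.2 gives condition 1. ∎

### Proof of Corollary 1

The Borel sets of $\mathcal P$ are generated by the maps $p\mapsto p(A)$, so condition 2 of Theorem 1 depends only on the Borel sets of $\mathcal Y$. This proves the first assertion. Countably many Borel functions can be made continuous by refining a Polish topology without changing its Borel sets (Kechris, 1995, Theorem 13.11), which proves (a). Part (c) is Lemma A.2.

For (b), take the dominating measure $\xi$ to be finite. Repeat the proof of Lemma A.2 with $e$ replaced by a constant bound on $|S|$, applying Lusin's theorem to the Borel map $q\mapsto S(q,\cdot)\in L^1(\xi)$. For uniformly bounded functions, convergence in $L^1(\xi)$ implies convergence of integrals under every $p\ll\xi$, so (6) holds. The inequality $\Delta(S_m)\ge0$ now follows from (8), and the rest is unchanged. ∎

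### Proof of Theorem 2

*Sufficiency.* Suppose that (4) holds. By (2) and linearity of $U$, equation (5) holds whenever $\psi(x)=(c^\top x)^k$. These functions span the polynomials. Both sides of (5) are linear in $\psi$, and continuous for the $C^2$ norm on a cube containing the range of $f$. Polynomials are dense in that norm, so (5) holds for all $\psi\in C^2$. Its right side is nonnegative for convex $\psi$, and Lemma A.2 gives dominance.

*Necessity.* Let $(f_j)_{j\ge1}$ be dense in the unit ball of $C(\mathcal Y)$, and put $|\mu|_*^2=\sum_j2^{-j}(\mu f_j)^2$. Take the coupling $(V,W)$ of Theorem 1 at level $\varepsilon$. Lemma A.1 with $\psi(x)=x^2/2$ gives
$$E\{(W-V)f_j\}^2=E(Wf_j)^2-E(Vf_j)^2\le2\varepsilon+4\varepsilon^2.$$
Therefore $Z_\varepsilon=\varepsilon^{-1}E|W-V|_*^2\le6$.

Let $T$ be independent of $(V,W)$, with density $2(1-t)$ on $[0,1]$. Reweight the joint law by the density $|W-V|_*^2/(\varepsilon Z_\varepsilon)$, write $E_\varepsilon$ for the new expectation, and set
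$$P_\varepsilon=V+T(W-V),\qquad U_{\varepsilon,j}=Z_\varepsilon^{1/2}\,\frac{(W-V)f_j}{|W-V|_*}.$$
If $Z_\varepsilon=0$, omit the reweighting and set $U_{\varepsilon,j}=0$.

Let $f=\sum_jc_jf_j$ be a finite sum and $\psi\in C^2(\mathbb R)$. Taylor's formula with integral remainder and the martingale property give
$$2E\{\psi(Wf)-\psi(Vf)\}=\varepsilon\,E_\varepsilon\Big\{\Big(\sum_jc_jU_{\varepsilon,j}\Big)^2\psi''(P_\varepsilon f)\Big\}.$$
Here $P_\varepsilon$ lies in the compact set $\mathcal M$ from the proof of Theorem 1, with $\hat{\mathcal Y}=\mathcal Y$, and $U_{\varepsilon,j}^2\le6\cdot2^j$. Along a sequence $\varepsilon\downarrow0$, the reweighted laws therefore converge weakly to the law of some $(P,(U_j)_j)$. Dividing by $\varepsilon$ and using Lemma A.1, we obtain
$$\Delta(S_{\psi,f})=E\Big\{\Big(\sum_jc_jU_j\Big)^2\psi''(Pf)\Big\}.\tag{9}$$

With $\psi(x)=x^2/2$ this shows that $E(\sum_jc_jU_j)^2\le2\|f\|_\infty^2$. Hence $U(f)=\sum_jc_jU_j$ is well defined in $L^2$ and extends to a bounded linear map on $C(\mathcal Y)$. Both sides of (9) are continuous in $f$, so it holds for every $f\in C(\mathcal Y)$. Since $\psi''$ is an arbitrary continuous function, comparison with (2) proves (4).

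It remains to arrange that $P\in\mathcal P$. Let $f\ge0$ and $g$ be continuous, let $\delta>0$, and suppose $4|t|\|g\|_\infty<\delta$. On the event $Pf<-\delta$,
$$P(f+tg)<-\delta+3|t|\|g\|_\infty<\min(f+tg).$$
The function $d_{f+tg}$ vanishes below this minimum, so (4) forces $U(f+tg)=0$ almost surely on the event. Taking two values of $t$ gives $U(g)=0$ there. The event $P\notin\mathcal P$ is a countable union of such events. We may thus replace $P$ on it by any fixed probability measure without affecting (4). ∎

### Proof of Theorem 3

Each $S_\varphi$ is proper and satisfies Assumption 1, so dominance implies $H=0$.

Conversely, suppose $H=0$. The functions $\langle v,h(\cdot)\rangle+c$ are dense in $C(\mathcal Y)$. Indeed, a signed measure annihilating them is a multiple of some $p-q$ with $ph=qh$, and so is zero. Let $f=Ah+c$ have components of this form, and let $\psi$ be convex with bounded Hessian. A positive multiple of $x\mapsto\psi(Ax+c)$ lies in $\Phi$, so $\Delta(S_{\psi,f})\ge0$. This extends by continuity to every continuous $f$, and Lemma A.2 gives dominance.

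For the deviation bound we chain over partitions, as in Dudley (1969). Write $B(x,z)=\varphi(z)-\varphi(x)-\langle\nabla\varphi(x),z-x\rangle$. For $x,x',z\in\mathcal X$,
$$B(x,z)-B(x',z)=B(x,x')+\langle\nabla\varphi(x')-\nabla\varphi(x),z-x'\rangle.\tag{10}$$
The set $\mathcal X$ has diameter at most one. So (10) is the inner product of $(1,z-x')$, of norm at most $\sqrt2$, with a vector that is free of $z$ and has norm at most $\sqrt5\,\|x-x'\|/2$.

Take minimal $2^{-j}$-nets $T_j$ for $0\le j\le J$; the net $T_0$ is a single point. Let $\pi_Jx$ be a nearest point of $T_J$ to $x$, and recursively let $\pi_{j-1}x$ be a nearest point of $T_{j-1}$ to $\pi_jx$, with ties broken by a fixed order. With $X=Fh$ and $Z=h(Y)$, telescope $B(X,Z)-B(\pi_0X,Z)$ along this chain. Let $\mathbb D_n$ denote the empirical mean minus the expectation.

By (10), the step from $X$ to $\pi_JX$ contributes at most $\sqrt{10}\,2^{-J}$ in absolute value. For $t\in T_j$ let $t'$ be its parent in $T_{j-1}$. The expected supremum over $\varphi$ of the absolute contribution from level $j$ is at most
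$$\sqrt5\,2^{-j}\sum_{t\in T_j}E\big\|\mathbb D_n\{1(\pi_jX=t)(1,Z-t')\}\big\|\le\sqrt{10}\,2^{-j}\sum_{t\in T_j}\Big\{\frac{\Pr(\pi_jX=t)}n\Big\}^{1/2}.$$
By the Cauchy–Schwarz inequality this is at most $\sqrt{10}\,2^{-j}\{N(2^{-j})/n\}^{1/2}$.

The same bounds hold for $G$, and the terms involving $T_0$ cancel between the two forecasts. Hence
$$\Gamma=\sup_{\varphi\in\Phi}|\mathbb D_n\{S_\varphi(G,Y)-S_\varphi(F,Y)\}|$$
satisfies $E\Gamma\le2\sqrt{10}\,r_n\le7r_n$. Changing one observation changes $\Gamma$ by at most $1/n$. The bounded differences inequality and $|\hat H-H|\le\Gamma$ complete the proof. ∎

### Proof of Theorem 4

*Upper bounds.* Reject when $\hat H$ exceeds the radius in Theorem 3 with $\alpha=1/4$. This shows that $\rho_n\le14r_n+O(n^{-1/2})$. For $K$ classes $N(t)\le(3/t)^{K-1}$, and choosing $2^J\asymp n^{1/\max(2,K-1)}$ gives the stated bounds.

For $\mathcal Y=[0,1]$ the set $\mathcal X$ consists of distribution functions, so $\log N(t)\le C/t$ (van der Vaart and Wellner, 1996, Theorem 2.7.5). Taking $2^J$ to be a small multiple of $\log n$ gives $r_n=O(1/\log n)$.

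*A two-point lower bound.* Fix distinct outcomes $y_+,y_-$. Put $\zeta=\delta_{y_+}-\delta_{y_-}$, $u=\zeta h$ and $\gamma=\|u\|\in(0,1]$. Use Lemma A.3 with $m=1$, $a_1=(\delta_{y_+}+\delta_{y_-})/2$, $\zeta_1=\zeta$ and $s=1/4$.

Dominance holds at $\theta=0$. At $\theta=-1/(8\sqrt n)$, the choice $\varphi(x)=\|x\|^2/2$ gives $H\ge\gamma^2/(16\sqrt n)$. The Kullback–Leibler divergence of $\mathbb Q_\theta^{\otimes n}$ from $\mathbb Q_0^{\otimes n}$ is at most $4n\theta^2=1/16$, so their total variation distance is below $1/2$. Thus $\rho_n\ge\gamma^2/(16\sqrt n)$, which settles $K=2,3$.

*A packing lower bound.* We use priors with matching moments, following Lepski et al. (1999); see Niles-Weed and Rigollet (2022) for their use with Wasserstein distances. Suppose that $b_1,\ldots,b_m\in\mathcal P$ have embeddings $b_jh$ at mutual distance at least $t\in(0,1]$, and that
$$m\ge10^5L,\qquad n(n/m)^L/(L+1)!\le1/8.\tag{11}$$
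We claim that
$$\rho_n\ge\gamma^2t/(12800L^2).\tag{12}$$

In Lemma A.3 take $a_j=b_j/2+(\delta_{y_+}+\delta_{y_-})/4$, $\zeta_j=\zeta$ and $s=t/8$. The points $x_j=a_jh$ are at mutual distance at least $4s$. Under prior $k\in\{0,1\}$, let the $\theta_j$ be independent copies of $X_k/(4L^2)$ from Lemma A.4. Since $|\theta_j|\le1/4$, all the required measures lie in $\mathcal P$. Dominance always holds under prior 0.

To bound the harm under prior 1, define $\beta$ by $\beta(0)=0$ and $\beta'(r)=\min\{r,(2s-r)_+\}$. Set
$$\varphi(x)=\tfrac14\|x\|^2+\tfrac12\sum_{j:\theta_j<0}\beta(\|x-x_j\|).$$
The function $\beta'$ is 1-Lipschitz and $0\le\beta'(r)\le r$, so each summand has a 1-Lipschitz gradient. These gradients vanish outside disjoint open balls, so their sum is also 1-Lipschitz. It follows that $\nabla\varphi$ is monotone and 1-Lipschitz, that is, $\varphi\in\Phi$. Moreover
$$D_j(S_\varphi)=\langle\nabla\varphi(x_j+su)-\nabla\varphi(x_j-su),u\rangle=s\gamma^2\{1+1(\theta_j<0)\}.$$
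Therefore $H\ge s\gamma^2m^{-1}\sum_j(\theta_j^--\theta_j)$.

The variable $X_1^--X_1$ has mean at least $1/200$ and variance at most $L/25$. By Chebyshev's inequality, the average of $m$ copies falls below $1/400$ with probability at most $6400L/m<1/8$. Hence, with probability at least $7/8$ under prior 1, $H$ is at least the right side of (12).

A test with the required errors at that separation would have average rejection probability at most $1/4$ under prior 0, and at least $21/32$ under prior 1. By Lemma A.3(b) and (11) these averages differ by at most $1/8$. This contradiction proves (12).

For $K\ge4$, a grid in the simplex provides $m=n$ points with $t=c_Kn^{-1/(K-1)}$. With $L=\lceil\log n\rceil$, condition (11) holds for large $n$, and (12) gives the stated bound.

For $\mathcal Y=[0,1]$, associate with $\omega\in\{0,1\}^k$ the measure $k^{-1}\sum_i\delta_{(i-\omega_i)/k}$. The squared $L^2$ distance between two such distribution functions is $k^{-3}$ times the Hamming distance. For $k\ge8$ there are at least $2^{k/8}$ words at mutual Hamming distance at least $k/8$ (Tsybakov, 2009, Lemma 2.9). Take $k=\lceil8\log_2(4n^2)\rceil$, $t=1/(\sqrt8\,k)$ and $L=1$. Then (11) holds for large $n$, and (12) gives $\rho_n\ge c/\log n$. ∎

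### Proof of Theorem 5

Let $o$ be uniform on the first three classes. Choose distinct Euclidean unit vectors $u_1,\ldots,u_m$ supported on those classes, each with coordinates summing to zero. Choose $s\in(0,1/6)$ so small that $(1/6+s)\langle u_i,u_j\rangle<1/6$ for $i\ne j$.

Apply Lemma A.3 with $a_j=o+u_j/6$ and $\zeta_j=u_j$, and let the $\theta_j$ be independent and uniform on $\{\pm1/6\}$. Dominance holds at $\theta=0$. By Lemma A.3(b) with $L=1$, the average rejection probability is at most $\alpha+n^2/(2m)$.

Given $\theta$, consider a user who may abstain for a gain of zero, or choose any $j$ with $\theta_j<0$ for a gain of $u_j(y)-1/6$. Assign the loss $(5/6-\text{gain})/2\in[0,1]$, and let $S$ be the resulting proper score. At the forecast $a_j+su_j$ the user chooses $j$ if it is available. At every other forecast that occurs, the user abstains. Hence $D_j(S)=1(\theta_j<0)/2$ and
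$$\Delta(S)=-\#\{j:\theta_j<0\}/(12m).$$
By Chebyshev's inequality this is at most $-1/30$ with probability at least $1-25/m$. Some such $\theta$ has rejection probability at most $\{\alpha+n^2/(2m)\}/(1-25/m)$. Take $m$ large. ∎

### Proof of Proposition 1

*Murphy diagrams.* We may center $f$ so that $f_1+f_2+f_3=0$. If the favorite is $i$, then $Ff=0.7f_i$ and $\bar Ff=(3w-1)f_i/2$. If the outsider is $j$, then $Gf=-0.2f_j$ and $\bar Gf=-(1-3v)f_j/2$. For $\theta\ge0$, with $A=\{j:-f_j>5\theta\}$, it follows that
$$3d_f(\theta)\ge\sum_i(0.7f_i-\theta)_+-\sum_{j\in A}(-f_j/2-\theta).$$
If $A$ is empty this is nonnegative. Otherwise put $x=-\sum_{j\in A}f_j>5\theta$. Restricting the first sum to $i\notin A$ shows that it is at least $0.7x-2\theta$, while the second is at most $x/2-\theta$. Their difference is at least $0.2x-\theta>0$. Negative $\theta$ is covered by right continuity and the identity $d_f(\theta)=d_{-f}(-\theta)$, which holds outside a finite set.

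*Recalibrated forecasts.* Both $\bar F$ and $\bar G$ are calibrated, and they have the same mean. The three values of $\bar F$ are the vertices of the triangle $\{p:\min_yp_y\ge(1-w)/2\}$. Thus $\bar G$ precedes $\bar F$ in convex order exactly when its values lie in this triangle, which means $v\ge(1-w)/2$.

*Dominance.* Averaging a score over permutations of the classes preserves propriety and $\Delta$. For the averaged score write
$$S(F,y)=a-k\,1(y=\text{favorite}),\qquad S(G,y)=b+\ell\,1(y=\text{outsider}).$$
Comparing two values of $G$ gives $\ell\ge0$. Comparing values of $F$ and $G$ whose favorite and outsider differ gives
$$a-0.8k\le b+0.1\ell,\qquad b+0.2\ell\le a-0.4k.$$
These imply $k\ge\ell/4$. Therefore
$$\Delta(S)=b+v\ell-a+wk\ge(v-0.1)\ell+(w-0.8)k\ge\ell\,(v-0.3+w/4).$$

Conversely, offer six actions, with losses $1.2-1(y=i)$ and $4\cdot1(y=j)$ for $i,j\in\{1,2,3\}$. Under $F$ it is optimal to take the first kind with $i$ the favorite. Under $G$ it is optimal to take the second kind with $j$ the outsider. The proper score which breaks ties in this way has $\Delta(S)=4v-1.2+w$, which is negative when $v<0.3-w/4$. ∎

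## D Implementation

Put $x_i=F_ih$, $x_{n+i}=G_ih$ and $z_i=h(Y_i)$ for $i\le n$. We may work in the span of these $3n$ vectors, since restriction to a subspace and composition with an orthogonal projection both preserve convexity and the Lipschitz bound on the gradient.

By Taylor et al. (2017, Theorem 4), numbers $\varphi_a$ and vectors $g_a$ are the values and gradients at $x_a$ of a convex function with 1-Lipschitz gradient if and only if
$$\varphi_a\ge\varphi_b+\langle g_b,x_a-x_b\rangle+\tfrac12\|g_a-g_b\|^2\qquad(1\le a,b\le2n).$$
Consequently $\hat H$ is the optimal value of the convex program which maximizes the linear function
$$\frac1n\sum_{i=1}^n\big\{\varphi_{n+i}+\langle g_{n+i},z_i-x_{n+i}\rangle-\varphi_i-\langle g_i,z_i-x_i\rangle\big\}$$
subject to these quadratic constraints. It has $O(n^2)$ variables and constraints, whatever the outcome space.
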